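# A short proof of the Balan–Chen–Ma theorem on the parabolic Anderson model with rough noise and rough initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan, Chen and Ma proved existence, uniqueness and moment bounds for the parabolic Anderson model with measure-valued initial data and fractional noise of indices $H_0>1/2>H$, $H_0+H>3/4$. We give a short proof of their full theorem. One extra Gaussian integration bounds the spatial norm of the $n$-th chaos kernel by a product of $n+1$ copies of a single function, one for each time gap. Discarding the factor of the longest gap then bounds the time integral. No combinatorics or gamma-function estimates are needed.

## 1. The theorem

Throughout,
$$
\tfrac12<H_0<1,\qquad 0<H<\tfrac12,\qquad H_0+H>\tfrac34,\qquad \kappa:=2H_0+H-1 .
$$
Let $\gamma(s)=H_0(2H_0-1)|s|^{2H_0-2}$ and $\mu(d\xi)=c_H|\xi|^{1-2H}d\xi$, where $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. A hat denotes the Fourier transform in space. Let $\mathcal H$ be the completion of the test functions on $\mathbb R_+\times\mathbb R$ for the inner product
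$$
\langle\varphi,\psi\rangle=\int_{\mathbb R_+^2}\gamma(t-s)\int_{\mathbb R}\hat\varphi(t,\xi)\,\overline{\hat\psi(s,\xi)}\,\mu(d\xi)\,dt\,ds ,
$$
and let $W$ be an isonormal Gaussian process on $\mathcal H$.

Let $\mu_0$ be a nonnegative Borel measure on $\mathbb R$ with $\int e^{-ax^2}\mu_0(dx)<\infty$ for all $a>0$. Put
$$
G(t,x)=(2\pi t)^{-1/2}e^{-x^2/(2t)},\qquad J_0(t,x)=\int_{\mathbb R}G(t,x-y)\,\mu_0(dy)<\infty .
$$
A *solution* of
$$
\partial_tu=\tfrac12\partial_x^2u+u\dot W,\qquad u(0,\cdot)=\mu_0, \tag{1}
$$
is an adapted random field $u$ such that, for all $t>0$ and $x\in\mathbb R$,
$$
u(t,x)=J_0(t,x)+\delta(v^{t,x}),\qquad v^{t,x}(s,y):=\mathbf 1_{(0,t)}(s)\,G(t-s,x-y)\,u(s,y).
$$
Here $\delta$ is the Skorohod integral, and $v^{t,x}$ is required to lie in its domain.

**Theorem** (Balan, Chen and Ma [2, Theorem 1.1]). *Equation (1) has a unique solution. There are constants $C_1,C_2$, depending only on $H_0$ and $H$, such that for all $p\ge2$, $t>0$ and $x\in\mathbb R$,*
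$$
\mathbb E|u(t,x)|^p\le C_1^p\,J_0(t,x)^p\exp\Big(C_2\,p^{\frac{H+1}{H}}\,t^{\frac{2H_0+H-1}{H}}\Big). \tag{2}
$$

Our proof gives $C_1=2$.

### Previous results

X. Chen [3] proved well-posedness in this range of indices for bounded initial data, using a Laplace transform in time. Huang, Lê and Nualart [5] treated $H>1/4$ with initial functions satisfying the integrability condition above. Balan and Chen [1] treated measure-valued data for nonnegative spatial covariances, which excludes $H<1/2$. Hu and Lê [4] obtained the exponent in (2) under a more restrictive condition on the Fourier transform of $\mu_0$. For constant initial data, Liu, Hu and Wang [6] proved existence in a larger range of indices.

The only proof of the full theorem that I know is the one in [2]. It applies the Hardy–Littlewood–Sobolev inequality and expands the spectral weight into $2^{n-1}$ monomials. It then evaluates a generalized beta integral for each monomial. Finally, it controls the resulting products of gamma-function ratios by deforming lattice paths and using the monotonicity of the digamma function.

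### What is new

The contribution is the proof, and in particular the product bound (8). It replaces the monomial expansion, the beta integrals and the lattice-path argument. Young's convolution inequality replaces Hardy–Littlewood–Sobolev, with no loss in the exponents.

The difficulty in [2] comes from writing the variance of a Brownian bridge as a sum of $n$ squares with coefficients $(t_{j+1}-t_j)/(t_jt_{j+1})$. We use $n+1$ squares and integrate out the extra variable. The coefficients are then just the gaps $t_{j+1}-t_j$.

The individual devices are classical. The bridge bound (5) appears in [5, Section 3] and, in another form, in [1]; we reprove it. The inequality that separates the frequencies is of Peetre type. The exponential damping in (8) plays the role of the Laplace transform in [3]. Lemma 1 is an elementary substitute for the inequality of [7].

### Standard facts

We use three facts about Wiener chaos; see [8, Sections 1.1, 1.3, 1.4] and [5, Section 2.1]. Write $I_n$ for the multiple Wiener integral, $\tilde h$ for the symmetrization of $h$, and $\|h\|$ for its norm in $\mathcal H^{\otimes n}$.

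* **(F1)** Every square-integrable functional of $W$ is an orthogonal sum $\sum_n I_n(h_n)$ with unique symmetric kernels. Also, $I_n(h)=I_n(\tilde h)$ and $\mathbb E|I_n(h)|^2=n!\,\|\tilde h\|^2$.
* **(F2)** For $p\ge2$, $\|I_n(h)\|_{L^p(\Omega)}\le(p-1)^{n/2}\|I_n(h)\|_{L^2(\Omega)}$.
* **(F3)** Let $v(s,y)=\sum_nI_n(h_n(\cdot\,;s,y))$, with $h_n$ symmetric in its first $n$ variables. With the usual identification, $v\in L^2(\Omega;\mathcal H)$ if and only if $h_n\in\mathcal H^{\otimes(n+1)}$ and $\sum_n n!\,\|h_n\|^2<\infty$. Such a $v$ is Skorohod integrable if and only if $\sum_nI_{n+1}(h_n)$ converges in $L^2(\Omega)$. The sum is then $\delta(v)$.

Below, $C$ denotes constants depending only on $H_0$ and $H$.

## 2. The chaos estimate

The assumptions on $H_0$ and $H$ allow us to fix $q\in(1,2)$ with
$$
\tfrac34-H<\tfrac1q<H_0 . \tag{3}
$$
Lemma 1 uses the right inequality, and Lemma 2 uses the left.

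Fix $n\ge1$, $t>0$ and $x\in\mathbb R$, and write $J_0=J_0(t,x)$. For a function $h(\mathbf t,\mathbf x)$ on $(0,t)^n\times\mathbb R^n$ with $\sup_{\mathbf t}\|h(\mathbf t,\cdot)\|_{L^1}<\infty$, define
$$
N_h(\mathbf t)=\Big(\int_{\mathbb R^n}|\hat h(\mathbf t,\xi)|^2\,\mu^{\otimes n}(d\xi)\Big)^{1/2}.
$$
Let $\mathcal H_t\subset\mathcal H$ be the closure of the test functions supported in $(0,t)\times\mathbb R$.

**Lemma 1.** *If $N_h\in L^q$, then $h\in\mathcal H_t^{\otimes n}$ and $\|h\|^2\le\big(Ct^{2H_0-2/q}\big)^n\|N_h\|_q^2$.*

*Proof.* Put $1/r=2-2/q$ and $K(\mathbf t)=\prod_{j=1}^n\gamma(t_j)\mathbf 1_{\{|t_j|<t\}}$. By (3), $2-2H_0<1/r<1$, so $\|K\|_r=(Ct^{2H_0-2/q})^n$. For a test function $h$, the Cauchy–Schwarz inequality in $\xi$ and Young's inequality on $\mathbb R^n$ give
$$
\|h\|^2\le\iint K(\mathbf t-\mathbf s)\,N_h(\mathbf t)\,N_h(\mathbf s)\,d\mathbf t\,d\mathbf s\le\|K\|_r\,\|N_h\|_q^2 .
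$$

A general $h$ is a limit of test functions for the norm $\|N_h\|_q$. Indeed, its spatial mollifications $h*\rho$ converge to it by dominated convergence. For fixed $\rho$ we have $N_{h*\rho}(\mathbf t)\le\|\hat\rho\|_{L^2(\mu^{\otimes n})}\|h(\mathbf t,\cdot)\|_{L^1}$, and test functions are dense in $L^q((0,t)^n;L^1(\mathbb R^n))$. ∎

Let $T_n=\{0<t_1<\dots<t_n<t\}$. With $t_0=0$ and $(t_{n+1},x_{n+1})=(t,x)$, the kernels obtained by iterating (1) are
$$
f_n(\mathbf t,\mathbf x;t,x)=\mathbf 1_{T_n}(\mathbf t)\int_{\mathbb R}\prod_{j=0}^nG(t_{j+1}-t_j,\,x_{j+1}-x_j)\,\mu_0(dx_0). \tag{4}
$$
We also set $f_0=J_0$. Let $\ell=t/(n+1)$ be the mean gap between consecutive times.

**Lemma 2.** $\ \|N_{f_n}\|_q^2\le C^nJ_0^2\,\ell^{\,n(2/q+H-1)}$.

*Proof.* For $\mathbf t\in T_n$, define the rescaled gaps $\tau_j=(t_{j+1}-t_j)/\ell$. They satisfy $\tau_0+\dots+\tau_n=n+1$.

*Step 1: add one variable.* The product in (4) equals $G(t,x-x_0)$ times the joint density, at times $t_1,\dots,t_n$, of a Brownian bridge from $(0,x_0)$ to $(t,x)$. This bridge is a deterministic function plus $B_s-\frac stB_t$, where $B$ is a standard Brownian motion. Hence $\|f_n(\mathbf t,\cdot)\|_{L^1}=J_0$ and
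$$
|\hat f_n(\mathbf t,\xi)|^2\le J_0^2\,e^{-Q},\qquad Q:=\operatorname{Var}\sum_{j=1}^n\xi_j\Big(B_{t_j}-\frac{t_j}tB_t\Big). \tag{5}
$$
Let $\phi=\sum_j\xi_j\mathbf 1_{(0,t_j)}$, and let $\bar\phi$ be its mean over $(0,t)$. The sum in (5) is $\int_0^t(\phi-\bar\phi)\,dB$, so $Q=\int_0^t(\phi-\bar\phi)^2ds$. Thus $\int_0^t(\phi+z)^2ds=Q+t(z+\bar\phi)^2$ for every real $z$, and therefore
$$
e^{-Q}=\sqrt{\frac t\pi}\int_{\mathbb R}\exp\Big(-\int_0^t(\phi(s)+z)^2\,ds\Big)\,dz . \tag{6}
$$

Change variables from $(\xi,z)$ to
$$
\eta_j=\sqrt\ell\,(z+\xi_{j+1}+\dots+\xi_n),\qquad 0\le j\le n .
$$
Then $\phi+z=\eta_j/\sqrt\ell$ on $(t_j,t_{j+1})$, $\ \xi_j=(\eta_{j-1}-\eta_j)/\sqrt\ell$, and $d\xi\,dz=\ell^{-(n+1)/2}d\eta$. So (5) and (6) give
$$
N_{f_n}(\mathbf t)^2\le J_0^2\,c_H^n\sqrt{\frac{n+1}\pi}\;\ell^{\,n(H-1)}\int_{\mathbb R^{n+1}}\prod_{j=0}^ne^{-\tau_j\eta_j^2}\prod_{j=1}^n|\eta_{j-1}-\eta_j|^{1-2H}\,d\eta . \tag{7}
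$$

*Step 2: factorize.* We have $(a-b)^2\le(1+a^2)(1+b^2)$, and each $\eta_j$ occurs in at most two differences. Hence the last product in (7) is at most $\prod_{j=0}^n(1+\eta_j^2)^{1-2H}$. Inserting $1=e^{n+1}\prod_{j=0}^ne^{-\tau_j}$, we obtain
$$
N_{f_n}(\mathbf t)^2\le C^nJ_0^2\,\ell^{\,n(H-1)}\prod_{j=0}^nk(\tau_j),\qquad k(\tau):=\int_{\mathbb R}(1+\eta^2)^{1-2H}e^{-\tau(1+\eta^2)}\,d\eta . \tag{8}
$$
The function $k$ is decreasing. The bound $w^{1-2H}\le Ce^{w/2}$, with $w=\tau(1+\eta^2)$, gives
$$
k(\tau)\le C\tau^{2H-3/2}e^{-\tau/2}.
$$
Since $q(\frac34-H)<1$ by (3), the integral $A:=\int_0^\infty k(\tau)^{q/2}d\tau$ is finite.

*Step 3: discard the longest gap.* The $\tau_j$ have mean $1$, so the $n+1$ sets $\{\tau_m\ge1\}$ cover $T_n$. On the $m$-th set, bound $k(\tau_m)$ by $k(1)$ and use the other $n$ gaps as coordinates, so that $d\mathbf t=\ell^n\prod_{j\ne m}d\tau_j$. Letting each of them range over $(0,\infty)$ gives
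$$
\int_{T_n}\prod_{j=0}^nk(\tau_j)^{q/2}\,d\mathbf t\le(n+1)\,k(1)^{q/2}A^n\ell^n\le C^n\ell^n .
$$
Together with (8), this proves the lemma. ∎

For a permutation $\sigma$, let $f_n^\sigma$ be $f_n$ with its $n$ space-time variables permuted by $\sigma$.

**Corollary 3.** *For any set $\Pi$ of permutations of $\{1,\dots,n\}$, the function $g=\sum_{\sigma\in\Pi}f_n^\sigma$ belongs to $\mathcal H_t^{\otimes n}$, and*
$$
\|g\|^2\le J_0^2\,(Ct^\kappa)^n\,(n!)^{1-H}.
$$

*Proof.* The summands have disjoint supports in $\mathbf t$, so $\|N_g\|_q^q\le n!\,\|N_{f_n}\|_q^q$. Also, $\ell^n\le t^n/n!$ and $2/q+H-1>0$. Lemmas 1 and 2 now give
$$
\|g\|^2\le C^nJ_0^2\;t^{n(2H_0-2/q)}\,(n!)^{2/q}\Big(\frac{t^n}{n!}\Big)^{2/q+H-1}=J_0^2\,(Ct^\kappa)^n\,(n!)^{1-H}.\qquad∎
$$

## 3. Proof of the theorem

What remains is the standard chaos argument.

**Moments.** Taking all permutations in Corollary 3 gives $g=n!\,\tilde f_n$. By (F1),
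$$
\mathbb E|I_n(f_n)|^2\le J_0^2\,(Ct^\kappa)^n\,(n!)^{-H}, \tag{9}
$$
and this also holds for $n=0$. With this $C$, put $\lambda=(4Cp\,t^\kappa)^{1/H}$. By (F2) and $\lambda^n/n!\le e^\lambda$,
$$
\|I_n(f_n)\|_{L^p(\Omega)}\le 2^{-n}J_0\Big(\frac{\lambda^n}{n!}\Big)^{H/2}\le2^{-n}J_0\,e^{H\lambda/2}.
$$
Therefore
$$
u(t,x):=\sum_{n\ge0}I_n\big(f_n(\cdot\,;t,x)\big)
$$
converges in $L^p(\Omega)$, with norm at most $2J_0e^{H\lambda/2}$. Taking $p$-th powers gives (2), with $C_1=2$ and $C_2=\frac H2(4C)^{1/H}$.

**Existence.** The field $u$ is adapted because $f_n(\cdot\,;t,x)\in\mathcal H_t^{\otimes n}$. The $n$-th kernel of $v^{t,x}(s,y)$ is
$$
h_n(\cdot\,;s,y)=\mathbf 1_{(0,t)}(s)\,G(t-s,x-y)\,\tilde f_n(\cdot\,;s,y).
$$
By (4), $n!\,h_n$ is the sum of $f_{n+1}^\sigma(\cdot\,;t,x)$ over the permutations that fix the last variable $(s,y)$. Corollary 3 therefore gives $h_n\in\mathcal H^{\otimes(n+1)}$ and
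$$
n!\,\|h_n\|^2\le(n+1)\,J_0^2\,(Ct^\kappa)^{n+1}\big((n+1)!\big)^{-H},
$$
which is summable in $n$. Moreover, $\tilde h_n=\tilde f_{n+1}(\cdot\,;t,x)$. By (F3) and (9), $v^{t,x}$ is Skorohod integrable and
$$
\delta(v^{t,x})=\sum_{n\ge0}I_{n+1}(f_{n+1})=u(t,x)-J_0(t,x).
$$

**Uniqueness.** Any solution is square integrable, since $\delta$ takes values in $L^2(\Omega)$. Let $g_n(\cdot\,;t,x)$ be its symmetric chaos kernels. By (F1) and (F3), $g_0=J_0$, and $g_{n+1}(\cdot\,;t,x)$ is the symmetrization of $\mathbf 1_{(0,t)}(s)G(t-s,x-y)g_n(\cdot\,;s,y)$. By induction, $g_n=\tilde f_n$ for all $n$. ∎
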